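\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{assu}{Assumption}

\title{Sharp threshold and optimal rate for the Adaptive Biasing Force algorithm with non-conservative forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

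\begin{document}
\maketitle

\begin{abstract}
Leli\`evre, Maurin and Monmarch\'e proved that the Adaptive Biasing Force dynamics and its projected variant converge for a non-conservative force when $\beta M<2\rho$. Here $\beta$ is the inverse temperature, $M$ a coupling constant and $\rho$ a conditional log-Sobolev constant. We show that the exact condition in terms of these constants is $\beta M\le 2\rho$. Beyond it, smooth forces can produce several stationary states and, with two reaction coordinates, time-periodic solutions. Below it, we improve the rate of convergence in entropy to $\beta^{-1}\min(8\pi^2,2\rho-\beta^2M^2/(2\rho))$, and we prove that this rate is optimal. These statements are special cases of a sharp criterion which takes into account the irreversibility of the stationary state. We also prove convergence for all forces that are uniformly close to a given conservative one.
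\end{abstract}

\section{Introduction}

Sections~\ref{subsec:setting} and~\ref{subsec:ABF} recall the Adaptive Biasing Force (ABF) method and what is known about it for gradient forces. Section~\ref{subsec:nc} turns to general forces and to the questions answered in this paper.

\subsection{Setting}\label{subsec:setting}

Fix integers $1\le m<n$ and an inverse temperature $\beta>0$, and let $\IT=\IR/\IZ$. A configuration is a point $(x,y)\in\IT^m\times\IT^{n-m}$, and the \emph{reaction coordinate} is $\xi(x,y)=x$. For a density $\mu$ on $\IT^n$ we write $\mu^\xi(x)=\int\mu(x,y)\,\dd y$ for its marginal and $\mu_x=\mu(x,\cdot)/\mu^\xi(x)$ for its conditional densities.

The Gibbs measure associated with a potential $V$ is usually multimodal, which makes it hard to sample. Its modes in the variable $x$ are removed by subtracting from $V$ the \emph{free energy} $A$:
\[
A(x)=-\beta^{-1}\ln\int_{\IT^{n-m}}e^{-\beta V(x,y)}\,\dd y,\qquad \mu_A(x,y)=e^{-\beta(V(x,y)-A(x))},\qquad \mu_A^\xi=1 .
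\]
The function $A$ is not known in advance, but $\nabla A(x)$ is the conditional mean of $\nabla_xV$ given $x$, and it can be learnt during the simulation.

\subsection{The Adaptive Biasing Force method}\label{subsec:ABF}

This is the principle of the ABF method \cite{DP,HC} and of the Projected ABF (PABF) method \cite{AL}. Given a force $\cF=(\cF_1,\cF_2)\in\mathcal C^1(\IT^n,\IR^m\times\IR^{n-m})$, the law $\pi_t$ of the biased overdamped Langevin process solves
\begin{equation}\label{eq:FP}
\left\{\begin{aligned}
\partial_t\pi_t&=\beta^{-1}\Delta\pi_t-\nabla\cdot(\cF\pi_t)-\nabla_x\cdot(B_t\pi_t),\\
B_t&=\sP G_t,\qquad G_t(x)=-\int_{\IT^{n-m}}\cF_1(x,y)\,\pi_{t,x}(y)\,\dd y .
\end{aligned}\right.
\end{equation}
For ABF, $\sP$ is the identity. For PABF, it is the Helmholtz projection onto gradients. In both cases $\sP$ is an orthogonal projection of $L^2(\IT^m,\IR^m)$ which fixes gradients, so that $\nabla\cdot(\sP G-G)=0$. It commutes with derivatives and is bounded on $L^q$ for $1<q<\infty$.

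In the \emph{conservative} case $\cF=-\nabla V$, the pair $(\pi_t,B_t)$ converges exponentially fast to $(\mu_A,\nabla A)$, whatever the potential. This was proved by Leli\`evre, Rousset and Stoltz \cite{LRS} for ABF with $m=1$, by Alrachid and Leli\`evre \cite{AL} for a weighted variant of PABF, and by Leli\`evre, Maurin and Monmarch\'e \cite[Theorem~2]{LMM} for \eqref{eq:FP}. The more recent works \cite{LLM,BCCHL} treat Adaptive Biasing Potential and partially biased dynamics, again for conservative forces.

\subsection{The non-conservative case}\label{subsec:nc}

Numerically computed forces need not be gradients, and this led the authors of \cite{LMM} to study \eqref{eq:FP} for a general $\cF$. They showed that a positive stationary state $\pi_\infty$ always exists. Let $R$ be a log-Sobolev constant of $\pi_\infty$, let $\rho$ be one of all the $\pi_{\infty,x}$, and let $M$ be a Lipschitz constant of $\cF_1$ in $y$. Their convergence theorem \cite[Theorem~3]{LMM} states that the relative entropy decays at the rate
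\begin{equation}\label{eq:old}
2R\beta^{-1}\Big(1-\frac{\beta M}{2\rho}\Big)\qquad\text{provided that}\qquad \beta M<2\rho .
\end{equation}
To our knowledge this result has not been improved since. It leaves three questions open.

First, can the smallness condition be dropped, as it can for gradients? We show that it cannot, and that the constant $2$ is the best possible. Second, is the rate sharp? This is asked in \cite[Section~2.2]{LMM}. It is not, and we determine the optimal rate in terms of $M$ and $\rho$. Third, does the algorithm converge when a gradient force with $\beta M>2\rho$ is computed with a small error? We show that it does.

As in \cite{LMM}, we leave the Cauchy problem aside and work with regular solutions. A \emph{solution} of \eqref{eq:FP} is a family of probability densities, continuous on $[0,\infty)\times\IT^n$ and positive for $t>0$, such that $\pi_0^\xi>0$ and $\partial_t\pi_t,\nabla^2\pi_t\in L^q_{\rm loc}((0,\infty)\times\IT^n)$ for all $q<\infty$. A \emph{stationary state} is a solution which does not depend on time. The stationary measures of \cite[Theorem~1]{LMM} are of this kind, by elliptic regularity. The solutions in our counterexamples are constructed, so their existence is not an assumption.

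\medskip
\noindent\textbf{Outline of this paper.} The results are stated in Section~\ref{sec:main}. The convergence results are proved in Section~\ref{sec:cv}, from a single entropy inequality. Section~\ref{sec:opt} proves optimality by homogenization and bifurcation arguments.

\section{Main results}\label{sec:main}

\subsection{Relative entropy and preliminary inequalities}

For probability densities $\mu,\nu$, let $\cH(\mu|\nu)=\int\mu\ln(\mu/\nu)$. Pinsker's inequality reads $\|\mu-\nu\|_{L^1}^2\le2\cH(\mu|\nu)$. We say that $\nu$ satisfies $LSI(\rho)$ if, for all $\mu$,
\[
\cH(\mu|\nu)\le\frac1{2\rho}\int\Big|\nabla\ln\frac\mu\nu\Big|^2\mu .
\]
We use the following standard facts \cite[Chapter~5]{BGL}. The inequality $LSI(\rho)$ implies the Poincar\'e inequality $\rho\operatorname{Var}_\nu(f)\le\int|\nabla f|^2\nu$. It is preserved by products and by $1$-Lipschitz maps. It holds for a Gaussian law with covariance at most $\rho^{-1}\mathrm{Id}$, and with $\rho=4\pi^2$, which is optimal, for the uniform law on $\IT^m$. Finally, if $\nu$ satisfies $LSI(\rho)$, then a probability density $\omega\nu$ satisfies $LSI(\rho\inf\omega/\sup\omega)$; this is the Holley--Stroock lemma.

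\subsection{Precise statements of the results}

All statements apply to both ABF and PABF, except where one of them is named. Given a stationary state $\pi_\infty$ with bias $B_\infty=\sP G_\infty$, define its \emph{current velocity}
\[
v=(v_1,v_2)=\cF+(B_\infty,0)-\beta^{-1}\nabla\ln\pi_\infty .
\]
Stationarity means that $\nabla\cdot(v\pi_\infty)=0$. For a conservative force and $\pi_\infty=\mu_A$, one has $v=0$.

\begin{assu}\label{assu}
The constants $M,\rho\in(0,\infty)$ and $N\in(0,\infty]$ and the stationary state $\pi_\infty$ are such that, for all $x\in\IT^m$,
\begin{itemize}
\item[(i)] $y\mapsto\cF_1(x,y)$ is $M$-Lipschitz;
\item[(ii)] $y\mapsto v_1(x,y)$ is $N$-Lipschitz;
\item[(iii)] $\pi_{\infty,x}$ satisfies $LSI(\rho)$.
\end{itemize}
\end{assu}

For $N=\infty$, condition (ii) is empty and this is the setting of \cite{LMM}.\footnote{In the arXiv version of \cite{LMM}, whose numbering we follow, Assumption~2 is printed with $x$ and $y$ exchanged. The property used in the proofs is (i); see Lemma~3 there.} Every $\mathcal C^1$ force then satisfies the assumption for some $M$ and $\rho$. Set
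\[
\Theta=\Theta(M,N)=\begin{cases}N(M-N)&\text{if }N\le M/2,\\ M^2/4&\text{if }N\ge M/2,\end{cases}
\qquad
\Lambda_*=\beta^{-1}\min\Big(8\pi^2,\;2\rho-\frac{2\beta^2\Theta}{\rho}\Big).
\]
We say that \eqref{eq:FP} \emph{converges at rate} $\Lambda>0$ if for every solution there is $K>0$ such that
\[
\cH(\pi_t|\pi_\infty)+\|B_t-B_\infty\|_{L^2(\IT^m)}^2\le Ke^{-\Lambda t}\qquad\text{for all }t\ge0 .
\]
In that case $\pi_\infty$ is the only stationary state.

\begin{theo}\label{thm:cv}
Under Assumption~\ref{assu}, suppose that $\beta^2\Theta\le\rho^2$. Then there exists $\lambda>2\rho-2\beta^2\Theta/\rho$, depending on $\cF$, such that \eqref{eq:FP} converges at rate $\beta^{-1}(8\pi^2\wedge\lambda)$. In particular it converges at rate $\Lambda_*$ if $\beta^2\Theta<\rho^2$, and at some positive rate if $\beta^2\Theta=\rho^2$.
\end{theo}

With $N=\infty$, the condition is $\beta M\le2\rho$ and the rate is
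\[
\Lambda_*=\beta^{-1}\min\Big(8\pi^2,\;2\rho\Big[1-\Big(\frac{\beta M}{2\rho}\Big)^2\Big]\Big).
\]
Compared with \eqref{eq:old}, the ratio $\beta M/(2\rho)$ is squared and $R$ has disappeared. For finite $N$, the theorem allows arbitrarily large $M$, as long as $\beta^2MN\le\rho^2$. For a conservative force every $N>0$ is admissible, and we recover convergence for every potential.

The next theorem shows that neither the condition nor the rate can be improved, for any value of the constants.

\begin{theo}\label{thm:opt}
Fix $m\ge1$, $\beta,M,\rho\in(0,\infty)$ and $N\in(0,\infty]$. In each of the following cases there exist $n>m$, a force $\cF\in\mathcal C^\infty(\IT^n,\IR^n)$ and a stationary state $\pi_\infty$ which satisfy Assumption~\ref{assu} with these constants and have the stated property.
\begin{itemize}
\item[(i)] If $\beta^2\Theta\le\rho^2$ and $\Lambda>\Lambda_*$: some solution, with a smooth positive initial condition, satisfies $\inf_{t\ge0}e^{\Lambda t}\cH(\pi_t|\pi_\infty)>0$.
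\item[(ii)] If $\beta^2\Theta>\rho^2$: there are at least two stationary states.
\item[(iii)] If $\beta^2\Theta>\rho^2$ and $m\ge2$, or if $\beta^2\Theta>2\rho^2$ and $m=1$: there is a non-constant time-periodic solution.
\end{itemize}
If $\rho$ exceeds a constant which depends only on the ratio $\beta^2\Theta/\rho^2$, one can take $n=m+1$ in (ii) and $n=m+2$ in (iii).
\end{theo}

The forces we construct for this theorem oscillate rapidly in $x$. For ABF there is also an elementary example without oscillations, which locates the threshold up to an additive constant.

\begin{prop}\label{prop:helix}
There is a numerical constant $C_0$ with the following property. If $\rho\ge C_0$ and $\beta M\ge2\rho+C_0$, there is a smooth force on $\IT^2$, with $\cF_1(x,y)=\frac M{2\pi}\sin2\pi(y-x)$, for which the ABF equation has at least three stationary states, one of which satisfies Assumption~\ref{assu} with $N=\infty$.
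\end{prop}

Since $\rho$ is governed by the worst value of $x$, it may be smaller than $R$. The following variant of Theorem~\ref{thm:cv} takes advantage of this.

\begin{prop}\label{prop:R}
Under Assumption~\ref{assu}, suppose that $\pi_\infty$ satisfies $LSI(R)$. Let $\theta\in(0,1]$ be such that
\[
\lambda_\theta:=2(1-\theta)R+2\theta\rho-\frac{\beta^2M^2}{2\theta\rho}\ge0 .
\]
Then \eqref{eq:FP} converges at rate $\beta^{-1}(8\pi^2\wedge\lambda)$ for some $\lambda>\lambda_\theta$.
\end{prop}

For $\theta=\beta M/(2\rho)$, the number $\beta^{-1}\lambda_\theta$ is the rate \eqref{eq:old}. Moreover $R\le4\pi^2$, because $\pi_\infty^\xi=1$. Hence \eqref{eq:old} is strictly improved for every force to which it applies.

\begin{rem}
The gain can be exponentially large. Take $\beta=1$ and $n=2$, and let $\nu$ be the image on $\IT$ of the centred Gaussian law of variance $1/\rho$, with $\rho>4\pi^2$. For an integer $j\ge1$, the force $\cF=(0,(1+j^2)(\ln\nu)'(y-jx))$ has the stationary state $\nu(y-jx)$, and Theorem~\ref{thm:cv} gives the rate $8\pi^2$. Now let $\kappa=1/\int\nu^{-1}$ and $\chi'=1-\kappa/\nu$. The Poincar\'e inequality for $\cos2\pi(x+\chi(y-jx)/j)$ gives $R\le4\pi^2\kappa+O(j^{-2})$, and $\kappa$ is exponentially small in $\rho$.
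\end{rem}

Our last result concerns small errors on a conservative force. It needs no condition on $M$ and no bound on the derivatives of the error.

\begin{theo}\label{thm:robust}
Let $V\in\mathcal C^2(\IT^n)$, and let $\rho>0$ be such that all the conditional densities of $\mu_A$ satisfy $LSI(\rho)$. For every $\lambda\in(0,2\rho)$ there exists $\delta>0$ such that, for all $\cF\in\mathcal C^1(\IT^n,\IR^n)$ with $\|\cF+\nabla V\|_\infty\le\delta$, equation \eqref{eq:FP} has a unique stationary state and converges at rate $\beta^{-1}(8\pi^2\wedge\lambda)$.
\end{theo}

For small errors, the bounds of \cite[Proposition~3]{LMM} on the stationary states of PABF therefore describe the actual limit of the algorithm.

\begin{rem}
Optimality in Theorem~\ref{thm:opt} is among statements that hold in every dimension $n$. Its examples can be chosen to satisfy $LSI(R)$ for any given $R\le\rho$ with $R<4\pi^2$, so knowing such an $R$ does not help. We do not claim that Proposition~\ref{prop:R} is optimal when $R>\rho$, or that the factor $2$ in Theorem~\ref{thm:opt}(iii) is optimal for $m=1$. The tolerance $\delta$ of Theorem~\ref{thm:robust} comes from a compactness argument.
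\end{rem}

In the proofs we take $\beta=1$. The general case follows by replacing $(\cF,M,N,t)$ with $(\beta\cF,\beta M,\beta N,t/\beta)$.

\section{Long-time convergence}\label{sec:cv}

Section~\ref{subsec:inter} contains three lemmas. Theorem~\ref{thm:cv} and Proposition~\ref{prop:R} are deduced from them in Section~\ref{subsec:pfcv}, and Theorem~\ref{thm:robust} in Section~\ref{subsec:pfrobust}.

Fix a solution and a stationary state, and write $p_t=\pi_t^\xi$ and $h_t=\pi_t/\pi_\infty$. The marginal solves $\partial_tp_t=\Delta p_t-\nabla\cdot((B_t-G_t)p_t)$, whose drift is divergence-free. Let $E_M=\int p_t\ln p_t$ and $I_M=\int|\nabla\ln p_t|^2p_t$. It is deduced from this equation in \cite[Propositions~1 and~2, Section~3]{LMM} that
\begin{equation}\label{eq:macro}
E_M'=-I_M,\qquad E_M(t)\le e^{-8\pi^2t}E_M(0),\qquad \|p_t-1\|_\infty\underset{t\to\infty}{\longrightarrow}0 .
\end{equation}
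In particular $\pi_\infty^\xi=1$. Following \cite{LRS}, set
\[
E=\cH(\pi_t|\pi_\infty),\qquad e_t(x)=\cH(\pi_{t,x}|\pi_{\infty,x}),\qquad E_m=\int_{\IT^m}e_tp_t ,
\]
and let $I_x=\int|\nabla_x\ln h_t|^2\pi_t$, $I_y=\int|\nabla_y\ln h_t|^2\pi_t$ and $I=I_x+I_y$. The chain rule for the entropy and Assumption~\ref{assu}(iii) give
\begin{equation}\label{eq:micro}
E=E_M+E_m,\qquad 2\rho E_m\le I_y .
\end{equation}
We shall also use the vector fields
\[
b_t=B_t-B_\infty=\sP(G_t-G_\infty),\qquad a_t(x)=\int_{\IT^{n-m}}v_1(x,y)\,(\pi_{t,x}-\pi_{\infty,x})(y)\,\dd y .
\]
In this section $\|\cdot\|_2$ is the unweighted norm of $L^2(\IT^m)$, and $o(1)$ stands for nonnegative quantities which vanish as $t\to\infty$. By Pinsker's inequality, as soon as $p_t\ge1/2$,
\begin{equation}\label{eq:pinsker}
\|b_t\|_2^2\le\|G_t-G_\infty\|_2^2\le4\|\cF\|_\infty^2E_m .
\end{equation}

\subsection{Intermediate results}\label{subsec:inter}

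The first lemma sharpens \cite[Lemma~3]{LMM}. On a torus, a $\mathcal C^1$ function cannot saturate its Lipschitz bound near its maximum. This observation is what allows us to reach the endpoint $\Theta=\rho^2$.

\begin{lem}[Bounds on the conditional means]\label{lem:herbst}
Under Assumption~\ref{assu}, there is $M'\in(0,M)$, independent of the solution, such that
\[
|G_t-G_\infty|\le M'\sqrt{2e_t/\rho}\qquad\text{and, if $N<\infty$,}\qquad |a_t|\le N\sqrt{2e_t/\rho}.
\]
\end{lem}

\begin{proof}
We use Herbst's argument and the duality of Bobkov and G\"otze \cite{BG}. Let $\nu=\pi_{\infty,x}$, let $f$ be Lipschitz, and put $H(s)=\ln\int e^{sf}\nu$ and $\nu_s=e^{sf-H(s)}\nu$. Suppose that
\begin{equation}\label{eq:tilt}
\int|\nabla f|^2\nu_s\le L^2\qquad\text{for all }s\ge0 .
\end{equation}
Then $sH'-H=\cH(\nu_s|\nu)\le s^2L^2/(2\rho)$, which integrates to $H(s)\le s\int f\nu+s^2L^2/(2\rho)$. For any density $\mu$ we have $s\int f\mu\le\cH(\mu|\nu)+H(s)$. Optimizing in $s$ gives
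\[
\int f(\mu-\nu)\le L\sqrt{2\cH(\mu|\nu)/\rho}.
\]
The choice $f=u\cdot v_1(x,\cdot)$, with $u$ a unit vector and $L=N$, proves the second bound.

For the first bound we must prove \eqref{eq:tilt} for $f=u\cdot\cF_1(x,\cdot)$, with some $L<M$ independent of $x$ and of the unit vector $u$. The function $(x,u,y)\mapsto\max f-f(y)$ is continuous, and it is positive on the compact set where $|\nabla f(y)|\ge M/2$. Hence there is $\eta>0$, independent of $(x,u)$, such that $|\nabla f|\le M/2$ on $U=\{f\ge\max f-\eta\}$. This set contains a ball of radius $\eta/M$, and $\pi_\infty$ is bounded below. So $\nu(U)\ge\kappa$ for some $\kappa\in(0,1]$ independent of $(x,u)$. Since $U$ is a superlevel set of $f$, we have $\nu_s(U)\ge\nu(U)$ for $s\ge0$. Thus \eqref{eq:tilt} holds with $L^2=(1-3\kappa/4)M^2$.
\end{proof}

\begin{lem}[Total entropy]\label{lem:dissip}
Under Assumption~\ref{assu}(iii), for all $\theta\in(0,1]$ and $\tau\in[0,1]$,
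\[
E'\le-(1-\theta)I-2\theta\rho E_m+\Big(\frac{(1+\tau)^2}{4\theta}-\tau+o(1)\Big)\|b_t\|_2^2+\tau\|b_t\|_2\big(\|a_t\|_2+\|\nabla\ln p_t\|_2\big).
\]
\end{lem}

\begin{proof}
Write \eqref{eq:FP} as $\partial_t\pi_t=\nabla\cdot(\pi_\infty\nabla h_t-h_tv\pi_\infty)-\nabla_x\cdot(b_t\pi_t)$ and multiply by $\ln h_t$. Since $\nabla\cdot(v\pi_\infty)=0$, we obtain, as in \cite[Lemma~4]{LMM},
\[
E'=-I+\int_{\IT^m}b_t\cdot D_t\,p_t,\qquad\text{where}\quad D_t(x)=\int_{\IT^{n-m}}\nabla_x\ln h_t\;\pi_{t,x}\,\dd y .
\]
By Jensen's inequality $I_x\ge\int|D_t|^2p_t$. With \eqref{eq:micro} this gives
\begin{equation}\label{eq:d1}
E'\le-(1-\theta)I-2\theta\rho E_m+\int_{\IT^m}\big(b_t\cdot D_t-\theta|D_t|^2\big)p_t .
\end{equation}
Next, $\nabla_x\ln\pi_\infty=\cF_1+B_\infty-v_1$ has mean $\nabla\pi_\infty^\xi=0$ under $\pi_{\infty,x}$. Therefore
\[
D_t=\nabla\ln p_t-\int\nabla_x\ln\pi_\infty\,(\pi_{t,x}-\pi_{\infty,x})\,\dd y=\nabla\ln p_t+(G_t-G_\infty)+a_t .
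\]
(For $v=0$ this identity is due to \cite{LRS}.) As $\sP$ is an orthogonal projection, it follows that
\[
\int b_t\cdot D_t=\|b_t\|_2^2+\int b_t\cdot(a_t+\nabla\ln p_t).
\]
Add and subtract $\tau$ times this quantity. The last integral in \eqref{eq:d1} becomes
\[
\int\big((p_t+\tau)\,b_t\cdot D_t-\theta p_t|D_t|^2\big)-\tau\|b_t\|_2^2-\tau\int b_t\cdot(a_t+\nabla\ln p_t).
\]
The first integrand is at most $(p_t+\tau)^2|b_t|^2/(4\theta p_t)$, and $p_t\to1$ uniformly.
\end{proof}

\begin{lem}\label{lem:gronwall}
Let $\bar\lambda>0$. Suppose that every solution satisfies, for some $C$ and all large $t$,
\[
E'\le-(\bar\lambda-o(1))E_m+C\big(I_M+\sqrt{E_mI_M}\big).
\]
Then \eqref{eq:FP} converges at rate $8\pi^2\wedge\lambda$ for every $\lambda\in(0,\bar\lambda)$.
\end{lem}

\begin{proof}
Increasing $\lambda$ slightly, we may assume $\lambda\ne8\pi^2$. By Young's inequality, $E'\le-\lambda E_m+C'I_M$ for large $t$. By \eqref{eq:macro} and \eqref{eq:micro}, $W=E+C'E_M$ then satisfies
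\[
W'\le-\lambda E_m\le-\lambda W+\lambda(1+C')E_M(0)e^{-8\pi^2t}.
\]
Gronwall's lemma and \eqref{eq:pinsker} give the claim for large $t$. On bounded time intervals, $E$ is bounded by continuity of $\pi_t$, and $\|b_t\|_2\le2\|\cF\|_\infty$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:cv} and Proposition~\ref{prop:R}}\label{subsec:pfcv}

By Lemma~\ref{lem:herbst} and the uniform convergence of $p_t$,
\begin{equation}\label{eq:three}
\begin{gathered}
\|b_t\|_2^2\le(1+o(1))\frac{2M'^2}\rho E_m,\qquad \|a_t\|_2^2\le(1+o(1))\frac{2N^2}\rho E_m,\\
\|\nabla\ln p_t\|_2^2\le(1+o(1))I_M .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cv}]
Apply Lemma~\ref{lem:dissip} with $\theta=1$ and $\tau=\max(0,1-2N/M')$. If $N=\infty$, then $\tau=0$ and the term containing $a_t$ is absent. By \eqref{eq:three},
\[
E'\le-\Big(2\rho-\frac2\rho\Big[\frac{(1-\tau)^2M'^2}4+\tau M'N\Big]-o(1)\Big)E_m+C\sqrt{E_mI_M}.
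\]
The square bracket equals $\Theta(M',N)$, which is strictly smaller than $\Theta(M,N)$ because $M'<M$ and $N>0$. So Lemma~\ref{lem:gronwall} applies with
\[
\bar\lambda=2\rho-\frac{2\Theta(M',N)}\rho>2\rho-\frac{2\Theta(M,N)}\rho\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Apply Lemma~\ref{lem:dissip} with $\tau=0$, and use \eqref{eq:three} together with $I\ge2RE\ge2RE_m$. Then Lemma~\ref{lem:gronwall} applies with $\bar\lambda=2(1-\theta)R+2\theta\rho-M'^2/(2\theta\rho)>\lambda_\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}\label{subsec:pfrobust}

\begin{proof}
Fix $q>n$.

\medskip\noindent\textbf{Step 1:} Let $\cF^j\to-\nabla V$ uniformly, and let $\pi^j$ be any stationary state for $\cF^j$, with bias $B^j=\sP G^j$ and current velocity $v^j$. We claim that $\pi^j\to\mu_A$ uniformly and that $v^j\to0$ in $L^q$.

The total drifts $\cF^j+(B^j,0)$ are bounded in $L^q$. By \cite[Proposition~4]{LMM}, this implies that $\pi^j$ and $1/\pi^j$ are uniformly bounded. Stationarity says that $\nabla\pi^j$ is the Helmholtz projection on $\IT^n$ of $(\cF^j+(B^j,0))\pi^j$. So $(\pi^j)$ is bounded in $W^{1,q}$, and hence relatively compact in $\mathcal C^0$. Along a uniformly convergent subsequence, $G^j=-\int\cF_1^j\pi^j\dd y$ converges uniformly. Then $B^j$ converges in $L^q$, and so does $\nabla\pi^j$. The limit is a stationary state for $-\nabla V$, and it equals $\mu_A$ by Theorem~\ref{thm:cv} with $N$ small. The claim follows, since the current velocity of $\mu_A$ is zero.

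From now on $\|\cF+\nabla V\|_\infty\le\delta$ with $\delta$ small, and $\pi_\infty$ is a stationary state for $\cF$. By the claim and the Holley--Stroock lemma, the $\pi_{\infty,x}$ satisfy $LSI(\rho_\delta)$ and $\|v\|_{L^q}\le\eta_\delta$, where $\rho_\delta\to\rho$ and $\eta_\delta\to0$ as $\delta\to0$. Below, $C$ denotes constants independent of $\cF$, $\delta$ and the solution.

\medskip\noindent\textbf{Step 2:} We bound $a_t$. Let $g=\sqrt{h_t}-\sqrt{p_t}$. Then
\[
p_ta_t=\int v_1\,g\,(\sqrt{h_t}+\sqrt{p_t})\,\pi_\infty\,\dd y,\qquad \int(\sqrt{h_t}+\sqrt{p_t})^2\pi_\infty\,\dd y\le4p_t .
\]
By the Cauchy--Schwarz and H\"older inequalities and the embedding $H^1(\IT^n)\subset L^{2q/(q-2)}(\IT^n)$,
\[
\int_{\IT^m}|a_t|^2p_t\le4\int_{\IT^n}|v_1|^2g^2\pi_\infty\le C\eta_\delta^2\|g\|_{H^1}^2 .
\]
We have $\int|\nabla g|^2\pi_\infty\le(I+I_M)/2$. Moreover, the Hellinger bound $\int(\sqrt\mu-\sqrt\nu)^2\le\cH(\mu|\nu)$, applied for each $x$, gives $\int g^2\pi_\infty\le E_m\le I/(2\rho_\delta)$. Hence $\|a_t\|_2^2\le C\eta_\delta^2(I+I_M)$ for large $t$.

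\medskip\noindent\textbf{Step 3:} Let $\theta\in(0,1)$. By Step~2, \eqref{eq:pinsker} and Young's inequality,
\[
\|b_t\|_2\|a_t\|_2\le(1-\theta)(I+I_M)+\frac{C\eta_\delta^2}{1-\theta}E_m .
\]
Lemma~\ref{lem:dissip} with $\tau=1$ now gives, for large $t$,
\[
E'\le-\Big(2\theta\rho_\delta-C\frac{1-\theta}\theta-\frac{C\eta_\delta^2}{1-\theta}-o(1)\Big)E_m+I_M+C\sqrt{E_mI_M}.
\]
Choose $\theta$ close to $1$ and then $\delta$ small, so that Lemma~\ref{lem:gronwall} applies with some $\bar\lambda>\lambda$.
\end{proof}

\section{Optimality of the threshold and of the rate}\label{sec:opt}

The inequalities used above are nearly saturated when the conditional laws have an almost Gaussian direction. Such laws are built in Section~\ref{subsec:gauss}, and they suffice to prove Proposition~\ref{prop:helix} in Section~\ref{subsec:helix}. The forces for Theorem~\ref{thm:opt} are defined in Section~\ref{subsec:forces}. Their linearized dynamics is studied in Section~\ref{subsec:spec}, and the proof is completed in Section~\ref{subsec:pfopt}.

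\subsection{An almost Gaussian direction on the torus}\label{subsec:gauss}

Let $\rho>0$, $d\ge1$ and $e=d^{-1/2}(1,\dots,1)\in\IR^d$. Let $Y$ be a centred Gaussian vector with covariance $\rho^{-1}\big(ee^\top+d^{-1}(\mathrm{Id}-ee^\top)\big)$, and let $\nu$ be the density of its image in $\IT^d$. This density is smooth, positive and even, and it satisfies $LSI(\rho)$. The function
\[
\phi(y)=\frac1{2\pi\sqrt d}\sum_{i=1}^d\sin2\pi y_i
\]
satisfies $\int\phi\nu=0$ and $|\nabla\phi|\le1$. Let $w=\nabla\chi$, where $\chi$ is a smooth solution of $\nabla\cdot(\nu\nabla\chi)=-\phi\nu$. Thus
\begin{equation}\label{eq:stein}
\int\phi\,g\,\nu=\int w\cdot\nabla g\;\nu\qquad\text{for all }g\in H^1(\IT^d).
\end{equation}

\begin{lem}\label{lem:gauss}
There is a numerical constant $C_1$ such that
\[
1-\frac{C_1}{\rho d}\le\rho\int\phi^2\nu\le1,\qquad \int|w|^2\nu\le\frac1\rho\int\phi^2\nu .
\]
\end{lem}

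\begin{proof}
The two upper bounds follow from the Poincar\'e inequality, the second after taking $g=\chi$ in \eqref{eq:stein}. For the lower bound, note that $|\phi(Y)-e\cdot Y|\le Cd^{-1/2}\sum_i|Y_i|^3$ and that each $Y_i$ has variance at most $2/(\rho d)$. Hence $\phi(Y)-e\cdot Y$ has $L^2$ norm at most $C\rho^{-1/2}(\rho d)^{-1}$, while $e\cdot Y$ has $L^2$ norm $\rho^{-1/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:helix}}\label{subsec:helix}

\begin{proof}
We reduce the problem to a scalar self-consistency equation, in the manner of Dawson \cite{Dawson}. Take $d=1$ above and set
\[
\cF_1=M\phi(y-x),\qquad \cF_2=\cF_1+2(\ln\nu)'(y-x).
\]
A density of the form $(g\nu)(y-x)$ has the constant ABF bias $-a$, where $a=M\int\phi g\nu$. It is stationary if and only if
\begin{equation}\label{eq:flux}
\nu\,\Big(g'-\frac a2\,g\Big)\quad\text{is constant on }\IT .
\end{equation}
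For any given $a\in\IR$, the normalized solution of \eqref{eq:flux} is $g_a(u)\propto\int_0^1e^{-as/2}\nu(u+s)^{-1}\dd s$, with $g_0=1$. So each fixed point of $\Psi(a)=M\int\phi g_a\nu$ gives a stationary state, and distinct fixed points give distinct states. The function $\Psi$ is smooth and bounded. It is odd, because $g_{-a}(u)=g_a(-u)$. It therefore has at least three fixed points if $\Psi'(0)>1$.

Let $\dot g=\partial_ag_a|_{a=0}$. By \eqref{eq:flux}, $\nu(\dot g'-1/2)$ is constant. Using \eqref{eq:stein} twice and $\int_\IT w=0$, we get
\[
\Psi'(0)=M\int w\,\dot g'\nu=\frac M2\int w\,\nu=\frac M2\Big(\int\phi^2\nu+\int w\,(1-\phi')\,\nu\Big).
\]
Here $\|w\|_{L^2(\nu)}\le1/\rho$ by Lemma~\ref{lem:gauss}, and $\|1-\phi'\|_{L^2(\nu)}\le2\pi^2\sqrt3/\rho$. Hence $\Psi'(0)\ge\frac M{2\rho}(1-C_2/\rho)$ for a numerical constant $C_2$. This exceeds $1$ if $\rho\ge2C_2$ and $M>2\rho+4C_2$. Finally, the stationary state $\nu(y-x)$, which corresponds to $a=0$, satisfies Assumption~\ref{assu}.
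\end{proof}

\subsection{A family of oscillating forces}\label{subsec:forces}

Replacing $N$ by $N\wedge(M/2)$ leaves $\Theta$ unchanged and strengthens Assumption~\ref{assu}. We may thus assume that $N\le M/2$. Let $\varepsilon\in(0,1/2)$, to be chosen later, and set
\[
M_0=(1-\varepsilon)M,\quad N_0=(1-\varepsilon)N,\quad \rho_0=(1+\varepsilon)\rho,\quad \Theta_0=N_0(M_0-N_0)=(1-\varepsilon)^2\Theta .
\]
Take $\nu,\phi,w$ as in Section~\ref{subsec:gauss}, with $\rho_0$ in place of $\rho$ and $d=\lceil C_1/(\varepsilon\rho_0)\rceil$.

Let $k\in\{1,2\}$ and $n=m+kd$, and write $y=(y^1,\dots,y^k)$ with $y^i\in\IT^d$. Put $\nu_k=\nu^{\otimes k}$, $\phi_i(y)=\phi(y^i)$ and $\Phi=(\phi_i)_{i\le k}$. The map $\Phi$ is $1$-Lipschitz. Let $w_i$ be the vector field on $\IT^{kd}$ whose $i$-th block is $w(y^i)$ and whose other components vanish, so that $\nabla_y\cdot(\nu_kw_i)=-\phi_i\nu_k$. Let $\sR=1$ if $k=1$, and let $\sR$ be the rotation of $\IR^2$ by an angle $\alpha$ if $k=2$.

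We also need a smooth $1$-Lipschitz map $\Gamma:\IT^m\to\IR^k$ such that
\begin{equation}\label{eq:gram}
\int_{\IT^m}\nabla\Gamma_i\cdot\nabla\Gamma_j=c\,\delta_{ij}.
\end{equation}
If $k\le m$, take $\Gamma_i(x)=\zeta(x_i)$, where $\zeta$ is a mollified triangle wave with $|\zeta'|\le1$ and $c=\int\zeta'^2\in[1-\varepsilon,1]$. If $m=1$ and $k=2$, take $\Gamma(x)=(\cos2\pi x,\sin2\pi x)/(2\pi)$, for which $c=1/2$.

For a large integer $\ell$ and a parameter $z$ with $|z|\le M$, let $\gamma(x)=\ell^{-1}\Gamma(\ell x)$. We prescribe the stationary density and its current, and deduce the force from them:
\begin{gather*}
\omega=1+\gamma\cdot(z\sR-N_0)\Phi,\qquad \pi_\infty=\omega\,\nu_k,\\
J=N_0\,\nu_k\sum_{i}\big(\phi_i\nabla\gamma_i,\;(\Delta\gamma_i)\,w_i\big),\qquad \cF=\frac{\nabla\pi_\infty+J}{\pi_\infty}.
\end{gather*}
Both $\omega-1$ and $\nabla_y\omega$ are $O(1/\ell)$, uniformly.

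\begin{lem}\label{lem:adm}
For $\ell$ large enough and all $z\in[0,M_0]$, $\pi_\infty$ is a stationary state for $\cF$, with $B_\infty=0$. It satisfies Assumption~\ref{assu} with the constants $M,N,\rho$.
\end{lem}

\begin{proof}
We have $\pi_\infty^\xi=1$ since $\int\Phi\nu_k=0$, and $\nabla\cdot J=0$ since $\nabla_y\cdot(\nu_kw_i)=-\phi_i\nu_k$. The $x$-components of $\cF$ and $J/\pi_\infty$ are
\[
\cF_1=\frac z\omega\sum_i(\sR\Phi)_i\nabla\gamma_i,\qquad \frac{J_1}{\pi_\infty}=\frac{N_0}\omega\sum_i\phi_i\nabla\gamma_i .
\]
Thus $\int\cF_1\pi_\infty\dd y=0$, so the bias vanishes and $\pi_\infty$ is stationary, with $v=J/\pi_\infty$. The Lipschitz constants of $\cF_1$ and $v_1$ in $y$ are at most $M_0+O(1/\ell)$ and $N_0+O(1/\ell)$. By the Holley--Stroock lemma, $\pi_{\infty,x}$ satisfies $LSI(\rho_0-O(1/\ell))$.
\end{proof}

In the same way, $\pi_\infty$ itself satisfies $LSI((4\pi^2\wedge\rho_0)-O(1/\ell))$.

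We look for solutions with a uniform marginal. Let $H^s_\circ$ be the space of functions $f\in H^s(\IT^n)$ such that $\int f\nu_k\,\dd y=0$ for almost every $x$. For $\pi_t=\pi_\infty+\nu_kf_t$ with $f_t\in H^s_\circ$, the bias is a linear function of $f_t$, namely $B[f]=-\sP\int\cF_1f\nu_k\,\dd y$. Equation \eqref{eq:FP} becomes
\begin{equation}\label{eq:semi}
\partial_tf_t+\cA_{\ell,z}f_t=\cQ_{\ell,z}(f_t),
\end{equation}
where
\begin{align*}
\nu_k\,\cA_{\ell,z}f&=-\Delta(\nu_kf)+\nabla\cdot(\cF\nu_kf)+\nabla_x\cdot(B[f]\pi_\infty),\\
\nu_k\,\cQ_{\ell,z}(f)&=-\nabla_x\cdot(B[f]\nu_kf).
\end{align*}
Both right-hand sides have zero integral in $y$; for the first one this uses $\nabla\cdot(\sP G-G)=0$. The operator $\cA_{\ell,z}$ differs from $f\mapsto-\nu_k^{-1}\Delta(\nu_kf)$ by a bounded operator $H_\circ^{s+1}\to H_\circ^s$. It is therefore sectorial on $H^s_\circ$, with domain $H^{s+2}_\circ$ and compact resolvent. Its generalized eigenfunctions are smooth, so its eigenvalues and their multiplicities do not depend on $s$. For $s>n/2$, the quadratic map $\cQ_{\ell,z}:H_\circ^{s+1}\to H_\circ^s$ is bounded. All these formulas make sense for complex $z$, and $\cA_{\ell,z}$ is holomorphic in $z$.

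\subsection{Spectrum of the linearized equation}\label{subsec:spec}

As $\ell\to\infty$, the operator $\cA_{\ell,z}$ homogenizes to
\[
\cA_{\infty,z}f=-\Delta_xf+\sum_iS_if-cN_0z\;\Phi\cdot\sR\int\Phi f\nu_k\,\dd y ,
\]
where $S_i$ acts on the variable $y^i$ as
\[
Sg=-\nu^{-1}\nabla\cdot\Big(\nu\big[\nabla g+cN_0^2(w\cdot\nabla g)\,w\big]\Big).
\]
The oscillating current enhances the diffusion by a term proportional to $N_0^2$. Together with the bias, it also creates a destabilizing mean-field term proportional to $N_0z$. These effects correspond to the two terms of $-\Theta=N^2-NM$.

\begin{lem}[Homogenization]\label{lem:homog}
There is $\sigma>0$ such that $(\cA_{\ell,z}+\sigma)^{-1}\to(\cA_{\infty,z}+\sigma)^{-1}$ in operator norm on $H^0_\circ$ as $\ell\to\infty$, uniformly over complex $z$ with $|z|\le M$. Moreover, for real $z$ and large $\ell$, every eigenvalue $r$ of $\cA_{\ell,z}$ satisfies $|r|\le C(\sigma+\re r)$, with $C$ independent of $\ell$ and $z$.
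\end{lem}

\begin{proof}
\textbf{Step 1:} We first derive a weak formulation whose coefficients are bounded in $\ell$. For $f\in H^2_\circ$, put $h=f/\omega$ and $u(x)=z\sR\int\Phi h\nu_k\,\dd y$. Then $B[f]=-\sP\sum_iu_i\nabla\gamma_i$ and
\[
\nu_k\,\cA_{\ell,z}f=-\nabla\cdot(\pi_\infty\nabla h-hJ)+\nabla_x\cdot(B[f]\pi_\infty).
\]
Let $\psi$ be smooth. In $\int hJ\cdot\nabla\psi$, we integrate the terms containing $\phi_i$ by parts in $y$, using \eqref{eq:stein}, and the terms containing $\Delta\gamma_i$ by parts in $x$. The second derivatives of $\psi$ cancel, and we are left with
\begin{equation}\label{eq:skew}
\int hJ\cdot\nabla\psi=N_0\sum_i\int\big[(w_i\cdot\nabla_yh)(\nabla\gamma_i\cdot\nabla_x\psi)-(\nabla\gamma_i\cdot\nabla_xh)(w_i\cdot\nabla_y\psi)\big]\nu_k .
\end{equation}
Consequently, for all $\psi\in H^1(\IT^n)$,
\begin{equation}\label{eq:weak}
\int(\cA_{\ell,z}f)\,\psi\,\nu_k=\int\big(\cX\cdot\nabla_x\psi+\cY\cdot\nabla_y\psi\big)\nu_k ,
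\end{equation}
where
\begin{align*}
\cX&=\omega\nabla_xh-N_0\sum_i(w_i\cdot\nabla_yh)\nabla\gamma_i+\omega\,\sP\sum_iu_i\nabla\gamma_i,\\
\cY&=\omega\nabla_yh+N_0\sum_i(\nabla\gamma_i\cdot\nabla_xh)\,w_i .
\end{align*}
Take $\psi=\bar h$. Then \eqref{eq:skew} is purely imaginary, and $\re\omega\ge1/2$ for large $\ell$. With norms in $L^2(\dd x\otimes\nu_k)$ and $C$ independent of $\ell$ and $z$, this gives
\[
\re\int(\cA_{\ell,z}f)\bar h\,\nu_k\ge\tfrac14\|\nabla h\|^2-C\|h\|^2,\qquad \Big|\int(\cA_{\ell,z}f)\bar h\,\nu_k\Big|\le C\big(\|\nabla h\|^2+\|h\|^2\big).
\]
For an eigenfunction the integral equals $r\int\omega|h|^2\nu_k$, and the bound on $|r|$ follows. For $\sigma$ large we also obtain $\|h\|_{H^1}\le C\|(\cA_{\ell,z}+\sigma)f\|$, so that $-\sigma$ is not in the spectrum. After increasing $\sigma$, the same is true of $\cA_{\infty,z}$, which is a bounded perturbation of a nonnegative self-adjoint operator with compact resolvent.

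\medskip\noindent\textbf{Step 2:} Let $z_\ell\to z$ and $g_\ell\rightharpoonup g$ weakly in $H^0_\circ$, along any sequence $\ell\to\infty$. Let $f_\ell=(\cA_{\ell,z_\ell}+\sigma)^{-1}g_\ell$. The limiting resolvent is compact and continuous in $z$, so it suffices to prove that $f_\ell\to(\cA_{\infty,z}+\sigma)^{-1}g$ strongly along a subsequence. We use Tartar's method of oscillating test functions \cite{Tartar}.

By Step~1, we may assume that $h_\ell\to h$ weakly in $H^1$ and strongly in $L^2$. Then $f_\ell\to h$ in $L^2$, so $h\in H^1_\circ$. The functions $u^\ell$ are bounded in $H^1(\IT^m)$ and converge in $L^2$ to $u=z\sR\int\Phi h\nu_k\,\dd y$. Since $\sP$ fixes $\nabla(u_i^\ell\gamma_i)$,
\[
(\sP-\mathrm{Id})(u^\ell_i\nabla\gamma_i)=-(\sP-\mathrm{Id})(\gamma_i\nabla u_i^\ell)=O(1/\ell)\quad\text{in }L^2 .
\]
This is why the limit is the same for ABF and PABF. Setting $s_i^\ell=u_i^\ell-N_0w_i\cdot\nabla_yh_\ell$, we get
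\begin{equation}\label{eq:X}
\cX_\ell=\nabla_xh_\ell+\sum_js_j^\ell\,\nabla\gamma_j+O(1/\ell)\quad\text{in }L^2 .
\end{equation}

Let $\Xi$ be a smooth function on $\IT^m$. Since $h_\ell$ converges strongly, $\Xi(\ell x)h_\ell\rightharpoonup(\int\Xi)h$, and similarly for $u^\ell$. As $\Xi(\ell x)$ does not depend on $y$, the first convergence can be differentiated in $y$. Hence
\begin{equation}\label{eq:avg}
\Xi(\ell x)\,s_j^\ell\rightharpoonup\Big(\int_{\IT^m}\Xi\Big)s_j,\qquad\text{where}\quad s_j=u_j-N_0w_j\cdot\nabla_yh .
\end{equation}
Since $\nabla\gamma_j=(\nabla\Gamma_j)(\ell x)$ and $\nabla\Gamma_j$ has mean zero, \eqref{eq:X} gives $\cX_\ell\rightharpoonup\nabla_xh$.

Now take the test function $\gamma_i\psi$ in \eqref{eq:weak}, with $\psi$ smooth. All terms but one contain the factor $\gamma_i=O(1/\ell)$, and the remaining one shows that $\cX_\ell\cdot\nabla\gamma_i\rightharpoonup0$. By \eqref{eq:X}, \eqref{eq:avg} and \eqref{eq:gram}, this means that $\nabla\gamma_i\cdot\nabla_xh_\ell\rightharpoonup-cs_i$. Therefore
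\[
\cY_\ell\rightharpoonup\nabla_yh+cN_0^2\sum_i(w_i\cdot\nabla_yh)\,w_i-cN_0\sum_iu_iw_i .
\]
We pass to the limit in \eqref{eq:weak} and apply \eqref{eq:stein} to the last sum. The result is the weak form of $(\cA_{\infty,z}+\sigma)h=g$.
\end{proof}

We now compute the spectrum of the limit. On the space $L^2_0(\nu)$ of centred functions, with inner product $\langle\cdot,\cdot\rangle$, let
\[
T_z=S-cN_0z\,\langle\phi,\cdot\rangle\,\phi .
\]
If $k=1$, then $\cA_{\infty,z}=-\Delta_x+T_z$. If $k=2$, split $L^2_0(\nu_2)$ into $L^2_0(\nu)\otimes L^2_0(\nu)$ and the space of sums $g_1(y^1)+g_2(y^2)$, identified with $L_0^2(\nu)\otimes\IC^2$. Diagonalizing $\sR$ on $\IC^2$ gives
\begin{equation}\label{eq:dec}
\cA_{\infty,z}\simeq-\Delta_x+\big(T_{ze^{i\alpha}}\oplus T_{ze^{-i\alpha}}\oplus S'\big),
\end{equation}
where $S'\ge2\rho_0$ is the restriction of $S_1+S_2$ to $L^2_0(\nu)\otimes L^2_0(\nu)$. In both cases $-\Delta_x$ adds $4\pi^2|j|^2$, $j\in\IZ^m$, to the eigenvalues.

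\begin{lem}\label{lem:T}
For real $z\ge0$, let $r(z)$ be the lowest eigenvalue of the self-adjoint operator $T_z$. Then $r$ is continuous, $r(0)\ge\rho_0$, and
\begin{equation}\label{eq:r}
\rho_0-\frac{\Theta_0}{\rho_0}\le r(M_0)\le\frac{\rho_0}{1-\varepsilon}-c\,(1-2\varepsilon)\frac{\Theta_0}{\rho_0}.
\end{equation}
If $r(z)<\rho_0$, then $r(z)$ is simple, the other eigenvalues of $T_z$ are at least $\rho_0$, and $r'(z)<0$.
\end{lem}

\begin{proof}
With norms in $L^2(\nu)$,
\[
\langle T_zg,g\rangle=\|\nabla g\|^2+cN_0^2\|w\cdot\nabla g\|^2-cN_0z\langle\phi,g\rangle^2 .
\]
The Poincar\'e inequality gives $S\ge\rho_0$. Since $T_z-S$ has rank one, the min-max principle shows that $r$ is continuous and that the second eigenvalue is at least $\rho_0$. If $r(z)<\rho_0$, the normalized eigenfunction $g$ cannot be orthogonal to $\phi$, so $r'(z)=-cN_0\langle\phi,g\rangle^2<0$.

By \eqref{eq:stein} we have $\|w\cdot\nabla g\|^2\ge\langle\phi,g\rangle^2$, and by Lemma~\ref{lem:gauss} we have $\langle\phi,g\rangle^2\le\|g\|^2/\rho_0$. This proves the lower bound in \eqref{eq:r}. For the upper bound, take $g=\phi$ and use Lemma~\ref{lem:gauss}, which gives $\|\phi\|^2\ge(1-\varepsilon)/\rho_0$:
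\[
r(M_0)\le\frac1{\|\phi\|^2}+\frac{cN_0^2}{\rho_0}-cN_0M_0\|\phi\|^2\le\frac{\rho_0}{1-\varepsilon}-\frac c{\rho_0}\big(\Theta_0-\varepsilon N_0M_0\big).
\]
Finally $N_0M_0\le2\Theta_0$, because $N_0\le M_0/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}\label{subsec:pfopt}

We pass from the spectrum to the nonlinear equation through three classical results. Consider an equation $\partial_tf+\cA_zf=\cQ_z(f)$ in a real Hilbert space $Z$, with a real parameter $z$ close to $z_1$. Assume that $\cA_{z_1}$ is sectorial with compact resolvent and that $\cQ_z$ is quadratic. Assume also that $(\cA_z-\cA_{z_1})f$ and $\cQ_z(f)$ are smooth $Z$-valued functions of $z$ and of $f\in Z^\kappa$, a fractional power space with $\kappa<1$.

\begin{itemize}
\item[(a)] \cite[Theorem~5.1.1]{Henry} If the spectrum of $\cA_{z_1}$ lies in $\{\re>r_0\}$ with $r_0>0$, then each sufficiently small $f_0\in Z^\kappa$ gives a global solution for $z=z_1$, with $\|f_t\|_{Z^\kappa}\le Ce^{-r_0t}\|f_0\|_{Z^\kappa}$.
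\end{itemize}
For the other two results, let $\varrho(z)$ be a branch of algebraically simple eigenvalues of $\cA_z$ with $\re\varrho(z_1)=0$ and $\re\varrho'(z_1)\ne0$. Suppose that $\cA_{z_1}$ has no eigenvalue on the imaginary axis other than $\varrho(z_1)$ and its conjugate.
\begin{itemize}
\item[(b)] \cite{CR71} If $\varrho(z_1)=0$, there are nonzero stationary solutions with $(z,f)$ arbitrarily close to $(z_1,0)$ in $\IR\times Z^\kappa$.
\item[(c)] \cite{CR77} If $\varrho(z_1)\ne0$, there are non-constant periodic solutions with $(z,f_t)$ arbitrarily close to $(z_1,0)$ in $\IR\times Z^\kappa$, uniformly in $t$.
\end{itemize}
Result (b) was applied to McKean--Vlasov equations on the torus in \cite{CGPS}. For periodic solutions of nonlinear Fokker--Planck equations, see \cite{Scheutzow,LP}.

We apply these results to \eqref{eq:semi} with $Z=H^s_\circ$, $s>n/2$ and $\kappa=3/4$, so that $Z^\kappa\subset H^{s+1}_\circ$. Small solutions of \eqref{eq:semi} then give positive classical solutions $\pi_\infty+\nu_kf_t$ of \eqref{eq:FP}.

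We also use the stability of the spectrum under norm-resolvent convergence \cite[Chapter~IV, \S3]{Kato}: on compact subsets of $\IC$, the eigenvalues of $\cA_{\ell,z}$ converge to those of $\cA_{\infty,z}$, with their algebraic multiplicities, uniformly in $z$. For real $z$, the second part of Lemma~\ref{lem:homog} extends this to any half-plane $\{\re\le\eta\}$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
\textbf{Step 1:} We prove (i). Suppose first that $\Lambda_*=8\pi^2$. The force $\cF=(0,\nabla\ln\nu(y))$ and the stationary state $\nu(y)$ satisfy Assumption~\ref{assu}. By Pinsker's inequality, the solution $(1+\frac12e^{-4\pi^2t}\cos2\pi x_1)\,\nu(y)$ has the required property.

Otherwise $\Lambda/2>\rho-\Theta/\rho\ge0$. Take $k=1$ and $z=M_0$. The lower bound in \eqref{eq:r} is positive, and the upper bound tends to $\rho-\Theta/\rho$ as $\varepsilon\to0$. So we can fix $\varepsilon$ such that $0<r(M_0)<\min(\rho_0,\Lambda/2)$. Then $r(M_0)$ is the lowest eigenvalue of $\cA_{\infty,M_0}$, and it is simple. For large $\ell$, the operator $\cA_{\ell,M_0}$ therefore has a simple eigenvalue $r_\ell$ close to $r(M_0)$, and all its other eigenvalues have larger real part. The operator is real, so $r_\ell$ is real and belongs to $(0,\Lambda/2)$.

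Let $f_*$ be a real eigenfunction for $r_\ell$, and let $\Pi$ be the corresponding spectral projection in $H^0_\circ$. By (a), the solution of \eqref{eq:semi} with $f_0=\delta f_*$ satisfies $\|f_t\|_{H^{s+1}}\le C\delta e^{-3r_\ell t/4}$ for small $\delta>0$. Hence, uniformly in $t$,
\[
e^{r_\ell t}\,\Pi f_t=\delta f_*+\int_0^te^{r_\ell t'}\,\Pi\,\cQ_{\ell,M_0}(f_{t'})\,\dd t'=\delta f_*+O(\delta^2).
\]
For small $\delta$, it follows that $e^{r_\ell t}\|f_t\|_{L^2}$ is bounded below by a positive constant. Since $\pi_t/\pi_\infty$ is uniformly bounded, we have $\|f_t\|_{L^2}^2\le C\cH(\pi_t|\pi_\infty)$. As $2r_\ell<\Lambda$, this proves (i), in view of Lemma~\ref{lem:adm}.

\medskip\noindent\textbf{Step 2:} For (ii) take $k=1$, and for (iii) take $k=2$. We first find an eigenvalue of the limiting operator which crosses the imaginary axis.

As $\varepsilon\to0$, the upper bound in \eqref{eq:r} tends to $\rho-\Theta/\rho$ if $k\le m$, and to $\rho-\Theta/(2\rho)$ if $(m,k)=(1,2)$. Under our hypotheses we can thus fix $\varepsilon$, depending only on $\Theta/\rho^2$, such that $r(M_0)<0$. If $\rho\ge C_1/\varepsilon$, then $d=1$, which gives the dimensions stated in the theorem.

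By Lemma~\ref{lem:T}, there is $z_*\in(0,M_0)$ with $r(z_*)=0$ and $r'(z_*)<0$. Let $\eta=\frac12\min(\rho_0,4\pi^2)$. For complex $z$ in a small neighbourhood of $z_*$, the operator $T_z$ is a small bounded perturbation of the self-adjoint operator $T_{z_*}$. So $r$ extends to an injective holomorphic branch of simple eigenvalues, with $|r|<\eta$, and the rest of the spectrum of $T_z$ lies in $\{\re>\eta\}$.

If $k=1$, set $\alpha=0$ and $z_0=z_*$. If $k=2$, take $\alpha\ne0$ small. The implicit function theorem then gives a real $z_0\in(0,M_0)$, close to $z_*$, such that
\begin{equation}\label{eq:cross}
\re r(z_0e^{i\alpha})=0,\qquad \frac{\dd}{\dd z}\re r(ze^{i\alpha})\Big|_{z=z_0}<0 .
\end{equation}
These relations also hold for $k=1$. For $k=2$, we have $z_0e^{i\alpha}\ne z_*$, so $r(z_0e^{i\alpha})\ne0$ by injectivity, and $r(z_0e^{-i\alpha})$ is its conjugate. The spectrum of $\cA_{\infty,z_0}$ in $\{\re\le\eta\}$ thus consists of the simple eigenvalue $0$ if $k=1$. By \eqref{eq:dec}, it consists of two simple, nonzero, conjugate imaginary eigenvalues if $k=2$.

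\medskip\noindent\textbf{Step 3:} We transfer this crossing to finite $\ell$. For large $\ell$ and $z$ in a small complex disc around $z_0$, the operator $\cA_{\ell,z}$ has exactly one eigenvalue $r_\ell(z)$ near $r(z_0e^{i\alpha})$. It is simple, hence holomorphic in $z$, and it converges to $r(ze^{i\alpha})$ uniformly in $z$. By Cauchy's formula, the derivatives converge as well.

By \eqref{eq:cross}, there are therefore real numbers $z_\ell\to z_0$ such that $\re r_\ell(z_\ell)=0$ and $\re r_\ell'(z_\ell)<0$. For large $\ell$, the only eigenvalues of $\cA_{\ell,z_\ell}$ in $\{\re\le\eta/2\}$ are $r_\ell(z_\ell)$ and its conjugate. Fix such an $\ell$, large enough that $z_\ell\in(0,M_0)$ and that Lemma~\ref{lem:adm} applies.

If $k=1$, then $r_\ell(z_\ell)$ is the only eigenvalue of a real operator near $0$. It is therefore real, hence zero. Result (b) yields $z\in(0,M_0)$ for which \eqref{eq:FP} has a stationary state other than $\pi_\infty$.

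If $k=2$, then $r_\ell(z_\ell)\ne0$. Result (c) yields $z\in(0,M_0)$ for which \eqref{eq:FP} has a non-constant periodic solution.

In both cases $\cF$ is smooth, and $\pi_\infty$ satisfies Assumption~\ref{assu} by Lemma~\ref{lem:adm}.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AL} H.~Alrachid and T.~Leli\`evre. Long-time convergence of an adaptive biasing force method: variance reduction by Helmholtz projection. \emph{SMAI J. Comput. Math.}, 1:55--82, 2015.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BCCHL} N.~Blassel, L.~Carillo, A.~Coatantiec, J.-B.~Himbert and T.~Leli\`evre. Entropy dissipation and exponential convergence for adaptive biasing dynamics. arXiv:2612.26619, 2026.

\bibitem{BG} S.~G.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 163:1--28, 1999.

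\bibitem{CGPS} J.~A.~Carrillo, R.~S.~Gvalani, G.~A.~Pavliotis and A.~Schlichting. Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus. \emph{Arch. Ration. Mech. Anal.}, 235:635--690, 2020.

\bibitem{CR71} M.~G.~Crandall and P.~H.~Rabinowitz. Bifurcation from simple eigenvalues. \emph{J. Funct. Anal.}, 8:321--340, 1971.

\bibitem{CR77} M.~G.~Crandall and P.~H.~Rabinowitz. The Hopf bifurcation theorem in infinite dimensions. \emph{Arch. Ration. Mech. Anal.}, 67:53--72, 1977.

\bibitem{DP} E.~Darve and A.~Pohorille. Calculating free energies using average force. \emph{J. Chem. Phys.}, 115:9169--9183, 2001.

\bibitem{Dawson} D.~A.~Dawson. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. \emph{J. Stat. Phys.}, 31:29--85, 1983.

\bibitem{HC} J.~H\'enin and C.~Chipot. Overcoming free energy barriers using unconstrained molecular dynamics simulations. \emph{J. Chem. Phys.}, 121:2904--2914, 2004.

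\bibitem{Henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{LLM} T.~Leli\`evre, X.~Lin and P.~Monmarch\'e. Convergence rates for an Adaptive Biasing Potential scheme from a Wasserstein optimization perspective. arXiv:2501.17979, 2025.

\bibitem{LMM} T.~Leli\`evre, L.~Maurin and P.~Monmarch\'e. The adaptive biasing force algorithm with non-conservative forces and related topics. \emph{ESAIM Math. Model. Numer. Anal.}, 56(2):529--564, 2022. arXiv:2102.09957.

\bibitem{LRS} T.~Leli\`evre, M.~Rousset and G.~Stoltz. Long-time convergence of an adaptive biasing force method. \emph{Nonlinearity}, 21:1155--1181, 2008.

\bibitem{LP} E.~Lu\c{c}on and C.~Poquet. Existence, stability and regularity of periodic solutions for nonlinear Fokker--Planck equations. arXiv:2107.02468, 2021.

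\bibitem{Scheutzow} M.~Scheutzow. Periodic behavior of the stochastic Brusselator in the mean-field limit. \emph{Probab. Theory Related Fields}, 72:425--462, 1986.

\bibitem{Tartar} L.~Tartar. \emph{The General Theory of Homogenization: A Personalized Introduction}. Springer, 2009.

\end{thebibliography}
\end{small}

\end{document}
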